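\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bc}{\beta_{\rm c}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Critical cycles of mean-field quantum ferromagnets]
{Critical cycles of mean-field\\ quantum ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint law of the longest cycles in the weighted interchange
process on the complete graph, at and near its phase transition. For the quantum
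Heisenberg ferromagnet the critical cycles have length of order $n^{3/4}$ and
form a Poisson--Dirichlet partition of a random mass with an explicit quartic
law. This structure sets in above the critical temperature, in a second window of
width $n^{-1/3}$, and we find the limit law in every near-critical regime. For
integer weights $\theta\geq3$ the two phases coexist in a window of width $1/n$,
displaced from the critical point by a multiple of $(\log n)/n$, and we compute
their probabilities.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This paper describes how long cycles are born in the random permutations that
represent quantum ferromagnets on the complete graph. The permutations are
products of random transpositions, weighted by a factor $\theta$ for each cycle.
The value $\theta=2$ gives T\'oth's representation \cite{Toth2} of the
spin-$\frac12$ Heisenberg ferromagnet, and larger integers give the quantum
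interchange models. We ask how long the longest cycles are at the transition,
what their joint law is, and how wide the critical window is. We answer these
questions for every integer $\theta\geq2$.

Let us recall what is known. The free energy was computed by T\'oth \cite{Toth1}
and Penrose \cite{Pen} for $\theta=2$, and by Bj\"ornberg \cite{Bjo2} for integers
$\theta\geq3$. The transition is continuous in the first case and of first order
in the second. In the ordered phase there are macroscopic cycles
\cite{Bjo1,AK,BFU}. Goldschmidt, Ueltschi and Windridge \cite{GUW} conjectured
that such cycles follow a Poisson--Dirichlet law, as Schramm \cite{Sch} had proved
for $\theta=1$; see \cite{Rec} for recent work on this law. Bj\"ornberg,
Fr\"ohlich and Ueltschi \cite{BFU} computed a family of generating functions of
the macroscopic cycle lengths and matched them with those of PD($\theta$).

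Closest to our questions is the work of Alon and Kozma \cite{AK}. Following
Berestycki and Kozma \cite{BK}, who treated $\theta=1$, they found an exact formula
for the mean number of cycles of a given length when $\theta=2$. They deduced the
order of the magnetisation at fixed non-critical temperatures, and left aside the
finer analysis of the transition. To our knowledge, no limit law for the cycle
lengths in the critical window has been obtained for any $\theta\geq2$.

The corresponding classical problem concerns the clusters of the random-cluster
model. It was solved by Bollob\'as, Grimmett and Janson \cite{BGJ} and by Luczak
and \L uczak \cite{LL}; see also \cite{FZD} for the two scaling windows at cluster
weight 2. We find the same scales in the Heisenberg model. The laws are different,
because many cycles now have length comparable to the longest one. For
$\theta\geq3$ the continuous symmetry also displaces the window.

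Our proofs rest on a contour integral formula for all joint factorial moments of
the cycle counts. It extends the one-cycle computations of \cite{BK,AK}. When the
contours are moved to their saddle points, a single residue gives the
Poisson--Dirichlet correlation functions, and all other terms are negligible for
cycles much longer than $n^{2/3}$. The method needs $\theta$ to be an integer, and
we make no claim about other weights.

\subsection*{Organization of the paper}
Section \ref{sec results} defines the model and states the results. The integral
formula and the estimates on it are derived in Section \ref{sec contour}. Sections
\ref{sec PD}--\ref{sec first} contain the proofs of the three theorems. Two
appendices deal with the law of the total spin and with the passage from
correlation functions to convergence in distribution.

\section{Setting and results}
\label{sec results}

Fix an integer $\theta\geq2$. Let $\beta>0$ and $t=\beta/n$. Each pair in
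$\{1,\dots,n\}$ carries a Poisson process of rate 1 on $[0,t]$, and $\pi$ is the
time-ordered product of the corresponding transpositions. We write $\bbE_1$ for
the expectation in this process and $\cyc(\pi)$ for the number of cycles. The
measure of interest is given by
\begin{equation}
\bbE[f]=\frac{\bbE_1[f(\pi)\,\theta^{\cyc(\pi)}]}{\bbE_1[\theta^{\cyc(\pi)}]}.
\end{equation}
It represents the Gibbs state at inverse temperature $\beta$ of the Hamiltonian
$-\frac1n\sum_{i<j}T_{i,j}$ on $(\mathbb C^\theta)^{\otimes n}$, where $T_{i,j}$
exchanges two factors.

Let $\ell=(\ell_1,\ell_2,\dots)$ be the cycle lengths in decreasing order, followed
by zeros. The parameter $\beta$ depends on $n$, all limits are as $n\to\infty$, and
$\Rightarrow$ means convergence of finite-dimensional distributions. The
Poisson--Dirichlet law PD($\theta$) is a law on decreasing sequences with sum 1.
Viewed as a point process on $(0,\infty)$, it has correlation functions \cite{Wat}
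\begin{equation}
\label{watterson}
(1-|x|)_+^{\theta-1}\prod_{j=1}^r\frac\theta{x_j},\qquad |x|=x_1+\dots+x_r.
\end{equation}

\subsection{Heisenberg ferromagnet}

Here $\theta=2$ and the critical point is $\bc=2$. We write
\[
\beta=2(1-\eps),\qquad \eps=\eps_n\to0,
\]
so that $\eps>0$ on the high-temperature side.

\begin{theorem}[Poisson--Dirichlet regime]
\label{thm PD}
Let $\theta=2$. Define a scale $L$ and a positive random variable $R$ as follows.
\begin{itemize}
\item[(i)] If $n^{-1/2}\ll\eps\ll n^{-1/3}$, then $L=\sqrt{n/\eps}$ and $R$ has
density proportional to $x^2e^{-x^2/2}$.
\item[(ii)] If $\eps\sqrt n\to a\in\bbR$, then $L=n^{3/4}$ and $R$ has density
proportional to $x^2e^{-ax^2/2-x^4/12}$.
\item[(iii)] If $\eps\sqrt n\to-\infty$, then $L=n\sqrt{3|\eps|}$ and $R=1$.
\end{itemize}
In each case $\ell/L\Rightarrow RX$, where $X$ has law ${\rm PD}(2)$ and is
independent of $R$.
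\end{theorem}

The proof is in Section \ref{sec PD}. The critical point itself is case (ii) with
$a=0$. The law of $R$ is the limit law of $2J/L$, where $J$ is the total spin. In
case (ii) it differs from the quartic law of the Curie--Weiss model \cite{EN} by
the factor $x^2$.

Case (i) lies outside the thermodynamic critical window, and it may be understood
heuristically. Give each cycle a random sign, and let $M$ be the excess of the
majority sign. The random graph of transpositions among the majority sites has mean
degree about $(1-\eps)(1+M/n)$. Since $M$ is of order $\sqrt{n/\eps}$, this graph is
supercritical as soon as $\eps\ll n^{-1/3}$. The next theorem shows that this
threshold is sharp.

\begin{theorem}[Onset of long cycles]
\label{thm onset}
Let $\theta=2$.
\begin{itemize}
\item[(i)] If $\eps n^{1/3}\to a\in(0,\infty)$, then $\ell/n^{2/3}$ converges in
distribution. The limit is the unique point process with the correlation functions
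\eqref{rho a} below. Its intensity is asymptotic to $(2\pi)^{-1/2}x^{-5/2}$ as
$x\downarrow0$.
\item[(ii)] If $\eps n^{1/3}\to\infty$, let $\gamma=-\eps-\log(1-\eps)$ and
$N=n\gamma^{3/2}$. Then
\[
\bigl(\gamma\ell_i-\log N+\tfrac52\log\log N\bigr)_{i\geq1}
\]
converges in distribution to the decreasing list of points of a Poisson process on
$\bbR$ with intensity $(2\pi)^{-1/2}e^{-x}$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec onset}. By \eqref{watterson}, an independent random
multiple of a Poisson--Dirichlet sequence has intensity $O(1/x)$, so the limit in
(i) is not of this form. In (ii) we have $\ell_2/\ell_1\to1$ in probability. Every
sequence $\eps_n\to0$ has a subsequence falling under one of the five cases above,
so the two theorems cover all ways of approaching the critical point.

\subsection{Quantum interchange model}

For $\theta\geq3$ the critical point and the jump of the order parameter are
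\cite{Bjo2}
\begin{equation}
\bc=\frac{2(\theta-1)}{\theta-2}\log(\theta-1),\qquad
z^\star=\frac{\theta-2}{\theta-1}.
\end{equation}
The inequality $x<\sinh x$ at $x=\log(\theta-1)$ shows that $\bc<\theta$. We also
need the constants
\begin{equation}
e_\theta=\frac{(\theta-2)^2}{2\theta(\theta-1)},\qquad
\kappa_\theta=\frac{(z^\star)^{2\theta-2}}{(\theta-1)!}\,
\frac{(\theta-\bc)^{\theta^2/2-1}}
{\bigl(\theta-\frac{\bc}{\theta-1}\bigr)^{\theta(\theta-2)/2}}.
\end{equation}

\begin{theorem}[Coexistence window]
\label{thm first}
Let $\theta\geq3$ and $\beta=\bc+O(\frac{\log n}n)$. Suppose that
\[
\tau_n:=e_\theta\,n(\beta-\bc)+(\theta-1)\log n\;\longrightarrow\;
\tau\in[-\infty,\infty].
\]
Then $\ell/n\Rightarrow Bz^\star X$, where $X$ has law ${\rm PD}(\theta)$ and $B$ is
an independent $\{0,1\}$-valued variable with
\[
\bbP(B=1)=\frac1{1+\kappa_\theta^{-1}e^{-\tau}}.
\]
\end{theorem}

The proof is in Section \ref{sec first}. In particular, at $\beta=\bc$ the system is
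ordered with probability tending to 1, although the two phases have the same free
energy. The ordered phase has an extra weight $n^{\theta-1}$. One can read it as a
factor $\sqrt n$ for each real dimension of the space $\mathbb{CP}^{\theta-1}$ of
ordering directions.

\section{Contour integral representation}
\label{sec contour}

Throughout, $k=(k_1,\dots,k_r)$ is a vector of integers $k_j\geq2$ with sum
$K\leq n$. We let $\rho(k)$ be the expected number of ordered $r$-tuples of distinct
cycles whose lengths are $k_1,\dots,k_r$.

\subsection{Factorial moments}

For a complex number $u$ and a vector $y=(y_1,\dots,y_\theta)$, put
\[
g(u)=\frac{e^{tu^2/2}}{\Gamma(u+1)},\qquad g(y)=\prod_ig(y_i),\qquad
\Delta(y)=\prod_{i<j}(y_i-y_j).
\]
Let $Y_n$ be the set of integer vectors $y_1>\dots>y_\theta\geq0$ with sum
$n+\binom\theta2$, and let
\begin{equation}
Z=\sum_{y\in Y_n}\Delta(y)^2g(y).
\end{equation}
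A \emph{string} is a pair $(u,A)$, consisting of a complex position $u$ and an
integer length $A\geq2$. Given $y$ and $s\geq0$ strings, we define
\begin{equation}
\label{def W}
W(y;u,A)=\Delta(y)g(y)\det\Bigl[\frac1{u_j+A_j-u_l}\Bigr]_{j,l=1}^s\;
\prod_{j=1}^s\biggl(\frac{g(u_j+A_j)}{g(u_j)}
\prod_{i=1}^\theta\frac{u_j+A_j-y_i}{u_j-y_i}\biggr).
\end{equation}
All contours below are vertical lines, oriented upwards.

\begin{proposition}
\label{prop moments}
We have
\begin{equation}
\label{moments}
\rho(k)=\frac1Z\prod_{j=1}^r\frac\theta{k_j}\sum_{y\in Y_{n-K}}\Delta(y)F_k(y),
\qquad F_k(y)=\int W(y;u,k)\prod_{j=1}^r\frac{\dd u_j}{2\pi\ii},
\end{equation}
for any lines with ${\rm Re}\,u_1>y_1$ and ${\rm Re}\,u_{j+1}>{\rm Re}\,u_j+k_j$. The
value of $F_k(y)$ does not depend on the choice of such lines.
\end{proposition}

\begin{proof}
We use standard facts on symmetric functions \cite[Ch.\ I]{Mac}. For a partition
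$\lambda$, set $y_i=\lambda_i+\theta-i$ for all $i\geq1$. Let $d_\lambda$ be the
dimension of the corresponding representation of the symmetric group. Define a
linear functional on symmetric functions by
\[
\Lambda(s_\lambda)=\frac{d_\lambda}{|\lambda|!}
\exp\Bigl\{\frac t2\sum_{i\leq\theta}y_i^2
+\frac t2\sum_{i>\theta}\bigl(y_i^2-(\theta-i)^2\bigr)\Bigr\}.
\]
For any $p\geq\theta$ that is at least the number of rows of $\lambda$,
\begin{equation}
\label{dimension}
\frac{d_\lambda}{|\lambda|!}=
\frac{\prod_{i<j\leq p}(y_i-y_j)}{\prod_{i\leq p}(y_i+p-\theta)!}.
\end{equation}
In particular $\Lambda(s_\lambda)=\Delta(y)g(y)$ if $\lambda$ has at most $\theta$
rows.

The sum of all transpositions acts in the representation $\lambda$ as the sum
$c(\lambda)$ of the contents of its boxes \cite{DS}. Hence
$\bbE_1[\chi_\lambda(\pi)]=d_\lambda e^{t(c(\lambda)-\binom n2)}$. Adding one box at
a time, one checks that
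\[
c(\lambda)+(\theta-\tfrac12)|\lambda|=\tfrac12\sum_i\bigl(y_i^2-(\theta-i)^2\bigr).
\]
Therefore $\bbE_1[f]=C_n\Lambda(\ch f)$ for every class function $f$. Here
$\ch f=\frac1{n!}\sum_\pi f(\pi)p_\pi$ is the Frobenius characteristic, and $C_n$
does not depend on $f$.

The characteristic of $\theta^{\cyc}$ is
$H_n=\sum_{\nu\vdash n}s_\nu(1^\theta)s_\nu$. The coefficient $s_\nu(1^\theta)$
equals $\Delta(y)/\prod_{j<\theta}j!$ if $\nu$ has at most $\theta$ rows, and it
vanishes otherwise. There are $n!/((n-K)!\prod_jk_j)$ ordered choices of disjoint
cycles with lengths $k_1,\dots,k_r$. Summing over the permutation of the remaining
points gives
\[
\rho(k)=\prod_{j=1}^r\frac\theta{k_j}\cdot
\frac{\Lambda(p_{k_1}\cdots p_{k_r}H_{n-K})}{\Lambda(H_n)}.
\]
(For $r=1$ and $\theta=2$ this is the decomposition of \cite{AK}.) It remains to
show that $\Lambda(p_{k_1}\cdots p_{k_r}s_\nu)=F_k(y)$.

Introduce
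\[
Q_\lambda(u)=\frac{\prod_{i\leq p}(u-y_i)}{\Gamma(u+1+p-\theta)},\qquad
M_A[Q](u)=e^{t(Au+A^2/2)}\frac{Q(u+A)}{A\,Q(u)}.
\]
The function $Q_\lambda$ does not depend on $p$, and its zeros are simple and located
at the $y_i$, $i\geq1$. By the Murnaghan--Nakayama rule, $p_As_\lambda$ is a sum of
terms $\pm s_\mu$. There is one for each way of moving some $y_i$ to a vacant
position $y_i+A$, and the sign is that of the permutation which restores the order.
By \eqref{dimension},
\begin{equation}
\label{one step}
\pm\Lambda(s_\mu)=\Lambda(s_\lambda)\operatorname*{Res}_{u=y_i}M_A[Q_\lambda](u),
\qquad Q_\mu(u)=Q_\lambda(u)\frac{u-y_i-A}{u-y_i}.
\end{equation}
These $y_i$ are all the poles of $M_A[Q_\lambda]$.

Let $Q^j(u)=Q_\lambda(u)\prod_{l\leq j}\frac{u-u_l-k_l}{u-u_l}$. We claim that, for
every partition $\lambda$,
\begin{equation}
\label{product form}
\Lambda(p_{k_1}\cdots p_{k_r}s_\lambda)=\int\Lambda(s_\lambda)
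\prod_{j=1}^rM_{k_j}[Q^{j-1}](u_j)\,\frac{\dd u_j}{2\pi\ii}.
\end{equation}
To the left of the first line, $M_{k_1}[Q_\lambda](u_1)$ is $O(|u_1|^{-2})$ at
infinity, while the other factors are bounded and holomorphic in $u_1$. We may thus
close this contour to the left. By \eqref{one step}, each residue is $\pm$ the
integrand for $\mu$ and $(k_2,\dots,k_r)$. The claim follows by induction on $r$.
Finally, if $\lambda$ has at most $\theta$ rows, Cauchy's determinant formula shows
that the integrand in \eqref{product form} is $W(y;u,k)$.
\end{proof}

\subsection{Expansion into strings}

We now move the lines to the left and collect residues. This is modelled on the
unnesting of contours in integrable probability; see Borodin and Corwin \cite{BC}.

Fix $y\in Y_{n-K}$, and let $\mathcal K$ be the set of sums of nonempty subfamilies
of $k_1,\dots,k_r$. Let $\xi:\mathcal K\to\bbR$ be a nonincreasing function that
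avoids the values $y_1,\dots,y_\theta$ and satisfies
\begin{equation}
\label{lines}
-1<\xi(A)<\xi(A')+A'\qquad\text{for all }A,A'\in\mathcal K.
\end{equation}
A \emph{state} consists of a vector $y'$ and a list of string lengths. Its
\emph{value} is the integral of $W(y';u,A)\prod_j\frac{\dd u_j}{2\pi\ii}$ over the
lines ${\rm Re}\,u_j=\xi(A_j)$. A state without strings has value $\Delta(y')g(y')$.

A \emph{history} starts from $y$, with no strings, and has $r$ steps. At step $j$ it
makes one of the following moves:
\begin{itemize}
\item[(a)] open a string of length $k_j$;
\item[(b)] add $k_j$ to a coordinate with $y'_i>\xi(k_j)$;
\item[(c)] add $k_j$ to the length of a string;
\item[(d)] delete a string, of length $A$ say, and add $A+k_j$ to a coordinate with
$\xi(A+k_j)<y'_i<\xi(A)$.
\end{itemize}
Moves that make two coordinates equal are not allowed. By \eqref{lines}, a
coordinate that has moved lies to the right of all the lines.

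\begin{proposition}
\label{prop strings}
$F_k(y)$ is the sum, over all histories, of the value of the final state.
\end{proposition}

\begin{proof}
We first record two residues of $W$.
\begin{itemize}
\item The residue at $u_j=y_i$ is the function $W$ in which string $j$ is deleted
and $y_i$ is replaced by $y_i+A_j$.
\item The residue at $u_l=u_j+A_j$ is the function $W$ in which strings $j$ and $l$
are replaced by $(u_j,A_j+A_l)$.
\end{itemize}
Since $W$ is symmetric in the strings, we may take $j=1$ and $l=2$ and use the
product form in \eqref{product form}. The first statement is then \eqref{one step}.
The second follows from
\[
M_{A_1}[Q^0](u_1)\operatorname*{Res}_{u_2=u_1+A_1}M_{A_2}[Q^1](u_2)
=M_{A_1+A_2}[Q^0](u_1)
\]
and from the telescoping of $Q^2$.

Start with lines that are far to the right and far apart, and shift
$u_1,\dots,u_r$ in turn. The variables not yet shifted create no poles in the region
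that is crossed. When $u_j$ is shifted to $\xi(k_j)$, the remaining possible poles
are at $-1,\dots,-k_j$, at the coordinates $y'_i$, and at $u+A$ and $u-k_j$ for each
existing string $(u,A)$. By \eqref{lines}, we cross exactly the coordinates
$y'_i>\xi(k_j)$ and all the points $u+A$. The shifted integral gives (a), and the
residues at the coordinates give (b).

The residue at $u+A$ contains a string of length $A+k_j$ on the line $\xi(A)$. We
shift it to $\xi(A+k_j)$. By \eqref{lines} again, the only poles crossed are the
coordinates between these two lines. This gives (c) and (d).

The shifts are justified by the decay $O(|u|^{-2})$ in each variable. On the lines
that occur, the real parts of all denominators are nonzero constants, so all
integrals converge absolutely.
\end{proof}

\begin{lemma}
\label{lem one}
If $y_2<\xi(K)<y_1$, exactly one history ends without strings. Its final vector is
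$y+Ke_1$, where $e_1=(1,0,\dots,0)$.
\end{lemma}

\begin{proof}
Only the first coordinate can move. Once it has moved, (d) is impossible. A history
that ends without strings therefore opens at most one string, and it must delete
this string when the coordinate moves for the first time. Let $j$ be the first index
with $y_1>\xi(k_1+\dots+k_j)$.

If $j=1$, a string opened at step 1 could never be deleted. So step 1 is (b), and so
are all later steps. If $j>1$, step 1 must be (a). The string has to be lengthened
until it is deleted, which is possible only at step $j$. All later steps are (b).
\end{proof}

\subsection{Bounds on strings}

From now on $1\leq\beta\leq\theta+1$ and $n$ is large. Put $u_0=1/t$ and $G=\log g$.
For an integer $1\leq A\leq n$, the function
\[
f_A(u)=G(u+A)-G(u)=t(Au+\tfrac12A^2)-\sum_{j=1}^A\log(u+j)
\]
is strictly convex on $(-1,\infty)$. Let $b(A)$ be its minimiser and $S(A)$ its
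minimum. Thus
\begin{equation}
\label{saddle}
\frac1A\sum_{j=1}^A\frac1{b(A)+j}=t.
\end{equation}
It follows that $b$ is decreasing, with $b(1)=u_0-1$ and $b(n)+1\geq n/(e^\beta-1)$.
Jensen's inequality gives $b(A)\geq u_0-\frac{A+1}2$. Together with a second-order
expansion of \eqref{saddle}, this yields
\begin{equation}
\label{b bounds}
b(A')+A'-b(A)\geq\tfrac12A',\qquad b(A)=u_0-\tfrac12A+O(1+A^2/n).
\end{equation}

Since $f_A''(u)=\sum_j(u+j)^{-2}$, we have
\begin{equation}
\label{convex}
f_A(u)\geq S(A)+cA\,(u-b(A))^2/n^2\qquad(-1<u\leq2n).
\end{equation}
Apply this to both terms of $f_{A+A'}(u)=f_A(u)+f_{A'}(u+A)$ at $u=b(A+A')$. By
\eqref{b bounds}, the numbers $u-b(A)$ and $u+A-b(A')$ differ by at least $A/2$.
Hence
\begin{equation}
\label{superadditive}
S(A+A')\geq S(A)+S(A')+c\min(A,A')^3/n^2\qquad(A+A'\leq n).
\end{equation}
Finally, for $A\geq2$ and $0\leq u\leq Cn$,
\begin{equation}
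\label{vertical}
\Bigl|\frac{g(u+\ii w+A)}{g(u+\ii w)}\Bigr|
=e^{f_A(u)}\prod_{j=1}^A\Bigl(1+\frac{w^2}{(u+j)^2}\Bigr)^{-1/2}
\leq\frac{e^{f_A(u)}}{1+cAw^2/n^2}.
\end{equation}

Now fix $r$ and $\delta>0$, on which the constants may depend. Let
$n^{2/3}\leq L\leq n$, and suppose that $\delta L\leq k_j\leq L/\delta$ for all $j$.
Define
\[
\sigma=n/\sqrt L,\qquad \omega=L/\sigma=L^{3/2}/n\geq1.
\]
For each $y$ we take $\xi(A)=b(A)+h$. We choose $h\in[0,\sigma]$ so that
$|\xi(A)-y_i|\geq c\sigma$ for all $A\in\mathcal K$ and all $i$. This is possible
because at most $\theta2^r$ values of $h$ are to be avoided. Condition \eqref{lines}
holds by \eqref{b bounds}, which also shows that a coordinate that has moved is at
least $\delta L/2$ to the right of every line.

Let $\widehat Y$ be the set of all vectors of $\theta$ nonnegative integers with sum
$n+\binom\theta2$, and let $\osc z=\max_iz_i-\min_iz_i$. Let $\mathcal E$ be the sum
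of $\Delta(y)\cdot|\text{value of the final state}|$ over all $y\in Y_{n-K}$ and all
histories that end with at least one string.

\begin{lemma}
\label{lem error}
We have
\[
\mathcal E\leq C\sum_{z\in\widehat Y}g(z)
\Bigl[e^{-c\omega^2}(L+\osc z)^{\theta(\theta-1)}
+\omega^{\theta-1}\sigma^{\theta(\theta-1)}\mathbf 1\{\osc z\geq K/2\}\Bigr].
\]
If $\mathcal E$ is restricted to the $y$ with $\osc y>M$, the right side may be
restricted to the $z$ with $\osc z>M-K$.
\end{lemma}

\begin{proof}
Consider a final state with vector $y'$ and strings of lengths $A_1,\dots,A_s$, and
let $A=\sum_jA_j$. In \eqref{def W}, the determinant is $O(L^{-s})$ and each ratio
involving a coordinate is $O(\omega)$. Since $b(A_j)\geq cn$, we have
$f_{A_j}(\xi(A_j))\leq S(A_j)+C$. By \eqref{vertical}, each integration contributes a
factor $O(\sigma)$. The modulus of the value is therefore at most
\[
C|\Delta(y')|\,\omega^{(\theta-1)s}\,g(y')\,e^{\sum_jS(A_j)}.
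\]
For any index $i$, the vector $z=y'+Ae_i$ belongs to $\widehat Y$. By \eqref{convex}
and \eqref{superadditive},
\begin{equation}
\label{gain}
g(y')\,e^{\sum_jS(A_j)}\leq g(z)
\exp\bigl\{-c(s-1)\omega^2-c\,(y'_i-b(A))^2/\sigma^2\bigr\}.
\end{equation}
We choose $i$ so that $H=|y'_i-b(A)|$ is maximal.

The exponential in \eqref{gain} is at most $e^{-c\omega^2}$ if $s\geq2$, if some
coordinate has moved, or if $H\geq K/4$. In these cases we use
$|\Delta(y)\Delta(y')|\leq(K+\osc z)^{\theta(\theta-1)}$ and absorb the power of
$\omega$ into the exponential. This gives the first term.

In the remaining case $s=1$, $y'=y$, $A=K$ and $H<K/4$. Then $\osc z\geq K/2$, and
\[
\Delta(y)^2e^{-cH^2/\sigma^2}\leq(2H)^{\theta(\theta-1)}e^{-cH^2/\sigma^2}
\leq C\sigma^{\theta(\theta-1)}.
\]
This gives the second term.

The number of histories starting from $y$ is bounded, and the coordinates of $z-y$
belong to $\mathcal K\cup\{0\}$. So each $z$ arises a bounded number of times, and
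$\osc z\geq\osc y-K$.
\end{proof}

\section{Poisson--Dirichlet Regime -- Proof of Theorem \ref{thm PD}}
\label{sec PD}

In this section and the next, $\theta=2$. Put $m=\frac{n+1}2$ and
\[
\Phi(z)=G(m+\tfrac z2)+G(m-\tfrac z2).
\]
We identify a vector in $\widehat Y$ with the difference
$z\in\{-n-1,-n+1,\dots,n+1\}$ of its coordinates. Then $Z=\sum_{z>0}z^2e^{\Phi(z)}$.
Let $D$ be a random variable with
\[
\bbP(D=z)=z^2e^{\Phi(z)}/Z\qquad(z>0).
\]
This is the law of $2J+1$ in the Gibbs state. The expansion
$p_\pi(e^h,e^{-h})=\sum_\nu s_\nu(e^h,e^{-h})\chi_\nu(\pi)$ gives the following
identity, which is used in \cite{BFU} with $h$ of order $1/n$:
\begin{equation}
\label{cosh}
\bbE\prod_i\cosh(h\ell_i)=\bbE\,\frac{\sinh(hD)}{D\sinh h}\leq\bbE\,e^{|h|D}.
\end{equation}
The main step is a local form of the theorem.

\begin{proposition}
\label{prop local}
In each case of Theorem \ref{thm PD}, uniformly for $k/L$ in compact subsets of
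$(0,\infty)^r$,
\[
\rho(k)=\prod_{j=1}^r\frac2{k_j}\cdot\Bigl(\bbE(1-K/D)_++o(1)\Bigr).
\]
\end{proposition}

\begin{proof}
In all three cases $n^{2/3}\ll L\ll n$ and $n|\eps|\ll L$. By Lemma \ref{lem spin},
\begin{equation}
\label{Z size}
\sum_z(L+|z|)^2e^{\Phi(z)}\leq CZ.
\end{equation}
Since $\omega\sigma^2=L^2/\omega$, Lemma \ref{lem error} gives
$\mathcal E\leq CZ/\omega=o(Z)$. So only histories that end without strings matter.

Write $y\in Y_{n-K}$ as $y_{1,2}=m-\frac K2\pm\frac v2$ with $v>0$, and put
\[
v_0=2\,|m-\tfrac K2-b(K)|+2\sigma.
\]
By \eqref{b bounds}, $v_0=O(n|\eps|+1+L^2/n+\sigma)=o(L)$. If $v>v_0$, then
$y_2<\xi(K)<y_1$. By Lemma \ref{lem one}, the contribution to $\Delta(y)F_k(y)$ is
then $v(v+K)e^{\Phi(v+K)}$.

If $v\leq v_0$, a history that ends at $z$ contributes at most $v_0|z|e^{\Phi(z)}$ in
modulus. Each $z$ arises a bounded number of times, so the total is $o(Z)$ by
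\eqref{Z size}. For the same reason we may add the terms $v(v+K)e^{\Phi(v+K)}$ with
$v\leq v_0$. We obtain
\[
\sum_{y\in Y_{n-K}}\Delta(y)F_k(y)=\sum_{z>K}(z-K)\,z\,e^{\Phi(z)}+o(Z),
\]
and the claim follows from \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm PD}]
By Lemma \ref{lem spin}, $D/L$ converges in law to $R$. So if $k/L\to x$, then
\[
L^r\rho(k)\to\bbE(1-|x|/R)_+\prod_j\frac2{x_j}.
\]
By \eqref{watterson}, these are the correlation functions of $RX$. By \eqref{cosh}
and Lemma \ref{lem spin}, $\bbE\prod_i\cosh(h\ell_i/L)$ is bounded in $n$ for every
$h$. Lemma \ref{lem conv} completes the proof.
\end{proof}

\section{Onset of Long Cycles -- Proof of Theorem \ref{thm onset}}
\label{sec onset}

We keep the notation $v=y_1-y_2$. In both parts $u_0-m\sim n\eps/2$, and Lemma
\ref{lem spin} gives
\begin{equation}
\label{Z gauss}
Z\sim\tfrac12\sqrt{\pi/2}\,(n/\eps)^{3/2}e^{2G(m)}.
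\end{equation}
The correlation functions in part (i) are as follows. With $s=a+|x|$,
\begin{equation}
\label{rho a}
\rho^a_r(x)=\sqrt{\frac{2a^3}\pi}\;\prod_{j=1}^r\frac2{x_j}
\int_0^\infty w^2\,e^{(a^3-s^3)/6-sw^2/2}\,I(w)\,\dd w,
\end{equation}
where
\[
I(w)=\int\det\Bigl[\frac1{\zeta_j+x_j-\zeta_l}\Bigr]\prod_{j=1}^r
e^{\frac23((\zeta_j+x_j)^3-\zeta_j^3)}\,
\frac{(2\zeta_j+2x_j+s)^2-w^2}{(2\zeta_j+s)^2-w^2}\,\frac{\dd\zeta_j}{2\pi\ii}.
\]
The lines satisfy ${\rm Re}\,\zeta_1>\frac{w-s}2$ and
${\rm Re}\,\zeta_{j+1}>{\rm Re}\,\zeta_j+x_j$.

\begin{proof}[Proof of Theorem \ref{thm onset} (i)]
Let $L=n^{2/3}$, so that $\omega=1$, and let $k/L\to x$. We use Lemma \ref{lem error}
for the histories that end with strings, and we bound the others directly. This gives
\[
\sum_{y:\,v>ML}\Delta(y)|F_k(y)|\leq C\sum_{|z|>ML-K}(L+|z|)^2e^{\Phi(z)}.
\]
By Lemma \ref{lem spin}, this is an arbitrarily small fraction of $Z$ when $M$ is
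large.

For $v=wL$ with $w\leq M$, substitute $u_j=u_0+L\zeta_j$ in \eqref{moments}, with
fixed admissible lines for the $\zeta_j$. We have $G''(u_0)=O(n^{-2})$ and
$G'''(u_0)\sim4/n^2$, while $G''''=O(n^{-3})$ near $u_0$. Hence
\[
G(u_0+L\zeta)=G(u_0)+G'(u_0)L\zeta+\tfrac23\zeta^3+o(1),
\]
locally uniformly in $\zeta\in\mathbb C$. The points $y_{1,2}$ correspond to
$\zeta=\frac{-s\pm w}2+o(1)$, and $m$ to $\zeta=-\frac a2+o(1)$. The constant and
linear terms cancel against \eqref{Z gauss}, because $y_1+y_2+K=2m$. By
\eqref{vertical}, dominated convergence applies to the integrals. The sum over $v$ is
a Riemann sum with mesh $2/L$. Letting $n\to\infty$ and then $M\to\infty$, we get
$L^r\rho(k)\to\rho_r^a(x)$. Convergence in distribution follows from \eqref{cosh} and
Lemmas \ref{lem spin} and \ref{lem conv}.

It remains to examine $r=1$. After shifting $\zeta$ by $x/2$ and using partial
fractions,
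\[
I(w)=e^{x^3/6}\int e^{2x\zeta^2}
\Bigl(\frac1x+\frac{1+x/w}{\zeta-\frac{w-a}2}+\frac{1-x/w}{\zeta+\frac{w+a}2}\Bigr)
\frac{\dd\zeta}{2\pi\ii},
\]
with the line to the right of both poles. Let $\mathcal N$ be the standard normal
distribution function. We have
\[
\int e^{2x\zeta^2}\frac{\dd\zeta}{2\pi\ii}=\frac1{\sqrt{8\pi x}},\qquad
\int\frac{e^{2x\zeta^2}}{\zeta-p}\frac{\dd\zeta}{2\pi\ii}
=e^{2xp^2}\mathcal N(2p\sqrt x),
\]
where the second identity follows by writing $(\zeta-p)^{-1}$ as a Laplace integral.
Therefore
\begin{multline*}
\rho_1^a(x)=\Bigl(\frac a{a+x}\Bigr)^{3/2}\frac{e^{-ax(a+x)/2}}{\sqrt{2\pi}\,x^{5/2}}\\
+\frac2x\sqrt{\frac{2a^3}\pi}\int_\bbR w(w+x)\,e^{-a(w+x)^2/2}\,
\mathcal N\bigl((w-a)\sqrt x\bigr)\,\dd w.
\end{multline*}
The second term is $O(1/x)$ as $x\downarrow0$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm onset} (ii)]
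Let $K\leq n^{2/3}$, so that $K=o(n\eps)$. We use \eqref{moments} with the lines
${\rm Re}\,u_j=u_0+v+2jK$. They are at distance at least $cn\eps$ from $y_1$ and
$y_2$, so the ratios in \eqref{def W} that involve coordinates are $1+o(1)$. The
determinant equals
\begin{equation}
\label{cauchy}
\prod_j\frac1{k_j}\;\prod_{j<l}
\Bigl(1-\frac{k_jk_l}{(u_j+k_j-u_l)(u_l+k_l-u_j)}\Bigr),
\end{equation}
and each bracket has modulus at most 2.

From the definition of $f_A$,
\[
f_A(u_0)=A(1+\log t)+O(A/n+A^3/n^2),\qquad f_A'(u_0)=O(A^2/n^2),
\]
and $f_A''\leq At^2$ to the right of $u_0$. Hence
\[
f_{k_j}({\rm Re}\,u_j)\leq k_j(1+\log t)+C+CKv^2/n^2.
\]
Next, $G''''<0$, and $G''\leq G''(m)\sim-2\eps/n$ to the left of $m$. Expanding
around $m-K/2$, we get
\[
\log g(y)\leq2G(m)-KG'(m)-c\,\eps v^2/n.
\]
Note that $1+\log t-G'(m)=-\gamma+O(1/n)$ and $K/n^2=o(\eps/n)$. With
\eqref{vertical}, these bounds give
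\begin{equation}
\label{domination}
\Delta(y)|F_k(y)|\leq Ce^{2G(m)}\,v^2e^{-c\eps v^2/n}
\prod_jnk_j^{-3/2}e^{-\gamma k_j}.
\end{equation}
For $r=1$, summing over $v$ and using \eqref{Z gauss}, we obtain
\begin{equation}
\label{tail}
\rho(k)\leq Cnk^{-5/2}e^{-\gamma k}\qquad(2\leq k\leq n^{2/3}).
\end{equation}
The second derivative of \eqref{cosh} at $h=0$ gives
$\bbE\sum_i\ell_i^2\leq\bbE D^2=O(n/\eps)$. Hence $\bbP(\ell_1>n^{2/3})\to0$.

Now let $k_j\sim\gamma^{-1}\log N$ for all $j$, and let $v=O(\sqrt{n/\eps})$. Since
$\gamma\sim\eps^2/2$ and $N\to\infty$, the quantities
\[
K^3/n^2,\qquad K^2\eps/n,\qquad Kv^2/n^2,\qquad v^4/n^3
\]
all tend to 0. The same expansions then give
\[
\log g(y)=2G(m)-KG'(m)-\frac{\eps v^2}{2n}+o(1).
\]
With ${\rm Im}\,u_j=w_j/(t\sqrt{k_j})$, they also give
$f_{k_j}(u_j)=k_j(1+\log t)-w_j^2/2+o(1)$. The brackets in \eqref{cauchy} tend to 1
when the $w_j$ are distinct, because $K\ll n/\sqrt K$. By dominated convergence,
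justified by \eqref{vertical} and \eqref{domination},
\[
\rho(k)\sim\prod_{j=1}^r\frac{n\,e^{-\gamma k_j}}{\sqrt{2\pi}\,k_j^{5/2}}.
\]

If $\gamma k_j=\log N-\frac52\log\log N+x_j$, the right side is asymptotic to
$\prod_j\gamma e^{-x_j}/\sqrt{2\pi}$, locally uniformly in $x$. So the joint factorial
moments of the numbers of points in bounded intervals converge to those of the Poisson
process. By \eqref{tail} and the bound on $\bbP(\ell_1>n^{2/3})$, the probability of a
point above a fixed level $x$ is at most $Ce^{-x}+o(1)$. Hence the ordered points
converge as well.
\end{proof}

\section{Coexistence Window -- Proof of Theorem \ref{thm first}}
\label{sec first}

Write $q=\theta-1$. On the simplex of probability vectors in $\bbR^\theta$, consider
\[
\phi(p)=\frac{\bc}2\sum_ip_i^2-\sum_ip_i\log p_i.
\]
By a theorem of Ellis and Wang \cite{EW}, its global maximisers are exactly
\[
p^\circ=(\tfrac1\theta,\dots,\tfrac1\theta)\qquad\text{and the permutations of}\qquad
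p^\star=(\tfrac q\theta,\tfrac1{\theta q},\dots,\tfrac1{\theta q}).
\]
Note that $p_1^\star-p_2^\star=z^\star$. We say that $z$ is \emph{near} $p$ if
$\|z/n-p\|\leq n^{-1/4}$. Let $Z^\circ$ and $Z^\star$ be the contributions to $Z$ of
the vectors near $p^\circ$ and near $p^\star$.

\begin{lemma}
\label{lem laplace}
If $z\in\widehat Y$ is not near a maximiser, then $g(z)\leq e^{-c\sqrt n}Z$. Moreover,
\[
\frac{Z^\star}{Z^\circ}\sim\kappa_\theta\,e^{\tau_n},\qquad
\sum_{z\text{ near }p^\star}g(z)\leq Cn^{-q-\theta q/2}Z^\star.
\]
\end{lemma}

\begin{proof}
Let $n'=n+\theta q/2$ and $z=n'p$. By Stirling's formula,
\begin{equation}
\label{stirling}
g(z)\sim C_n\prod_ip_i^{-1/2}\,
\exp\bigl\{n'\phi(p)+\tfrac12n'(tn'-\bc)\|p\|^2\bigr\}
\end{equation}
near the maximisers, where $C_n$ does not depend on $z$. Without the product, the
formula holds on all of $\widehat Y$ up to a power of $n$. Here
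\[
n'(tn'-\bc)=n(\beta-\bc)+\tfrac12\theta q\bc+o(1)=O(\log n).
\]

Put $a_0=\theta-\bc$, $a_1=\theta/q-\bc$ and $a_2=\theta q-\bc$. On vectors $\zeta$ with
$\sum_i\zeta_i=0$, the Hessian of $-\phi$ is $a_0\|\zeta\|^2$ at $p^\circ$. At $p^\star$
it is
\[
a_2\sum_{i\geq2}\zeta_i^2+a_1\Bigl(\sum_{i\geq2}\zeta_i\Bigr)^2.
\]
Both forms are positive definite, since $a_0>0$, $a_2>0$ and $a_2+qa_1=\theta a_0$. This
proves the first assertion.

We now apply Laplace's method, with displacements $\zeta/\sqrt{n'}$ from the maximisers.
We use the Gaussian integral \cite{Meh}
\[
\int_{\zeta_1>\dots>\zeta_d}\prod_{i<j}(\zeta_i-\zeta_j)^2\,e^{-a\|\zeta\|^2/2}\,\dd\zeta
=(2\pi)^{d/2}a^{-d^2/2}\prod_{j<d}j!\,.
\]
Under this weight, $\sum_i\zeta_i$ is a centred Gaussian variable with variance $d/a$.

Near $p^\circ$, the factor $\Delta(z)^2$ is of order $n^{\theta q/2}$. We take $d=\theta$
and $a=a_0$, and we multiply by the density of $\sum_i\zeta_i$ at 0. Including the product
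in \eqref{stirling}, we obtain the constant
\[
M^\circ=(2\pi\theta)^{q/2}\,a_0^{-(\theta^2-1)/2}\prod_{j\leq q}j!\,.
\]
Near $p^\star$ we have
\[
\Delta(z)^2\sim n^{q+\theta q/2}(z^\star)^{2q}\prod_{2\leq i<j}(\zeta_i-\zeta_j)^2.
\]
We take $d=q$ and $a=a_2$. The term with $a_1$ contributes the factor
$(1+qa_1/a_2)^{-1/2}$, and we obtain
\[
M^\star=(2\pi\theta)^{q/2}\,q^{(q-1)/2}(z^\star)^{2q}\,
a_2^{-(q^2-1)/2}a_0^{-1/2}\prod_{j<q}j!\,.
\]
The same computation without $\Delta(z)^2$ proves the last assertion.

Finally, $\frac12(\|p^\star\|^2-\|p^\circ\|^2)=e_\theta$ and
$\frac12\theta q\bc e_\theta=\frac12q(q-1)\log q$. Hence
\[
\frac{Z^\star}{Z^\circ}\sim n^q\,e^{e_\theta n(\beta-\bc)}\,q^{q(q-1)/2}\,
\frac{M^\star}{M^\circ}=\kappa_\theta\,e^{\tau_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm first}]
By Lemma \ref{lem laplace}, $Z^\star/Z\to\bbP(B=1)$. In view of \eqref{watterson} and
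Lemma \ref{lem conv}, it suffices to show that, when $k/n\to x\in(0,\infty)^r$,
\begin{equation}
\label{goal}
\sum_{y\in Y_{n-K}}\Delta(y)F_k(y)=(1-|x|/z^\star)_+^{q}\,Z^\star+o(Z).
\end{equation}
(If $K>n$, then $\rho(k)=0$ and $|x|>z^\star$, so there is nothing to prove.)

Take $L=n$, so that $\omega=\sigma=\sqrt n$. A vector with $\osc z\geq K/2$ is not near
$p^\circ$. Lemmas \ref{lem error} and \ref{lem laplace} therefore give
$\mathcal E=O(n^{-q/2})Z$.

A history that ends at $z$ without strings contributes $\Delta(y)\Delta(z)g(z)$. By Lemma
\ref{lem laplace} we may assume that $z$ is near a maximiser. At least one coordinate has
moved, and every coordinate that has moved exceeds $u_0\sim n/\bc$. Since
$p_2^\star<1/\theta<1/\bc$, the vector $z$ is near a permutation of $p^\star$, and only its
large coordinate has moved. Thus
\[
z=y+Ke_i,\qquad z_i/n\to p_1^\star,\qquad y_i>\xi(K).
\]

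By \eqref{saddle}, $\xi(K)/n\to\bar b(|x|)$, where $\bar b(s)=s/(e^{\bc s}-1)$. The function
$\bar b(s)$ is strictly decreasing and $\bar b(s)+s$ is strictly increasing. At $s=z^\star$
they take the values $p_2^\star$ and $p_1^\star$. There are three cases.

If $|x|>z^\star$, the inequality $z_i>\xi(K)+K$ contradicts $z_i/n\to p_1^\star$. So there
is no such history when $n$ is large.

If $|x|=z^\star$, all coordinates of $y/n$ tend to $p_2^\star$, so
$|\Delta(y)|=o(1)|\Delta(z)|$. Each $z$ arises a bounded number of times, and the total is
$o(Z)$.

If $|x|<z^\star$, then $p_2^\star<\bar b(|x|)<p_1^\star-|x|$, which forces $i=1$.
Conversely, let $z\in Y_n$ be near $p^\star$. Then $y=z-Ke_1$ belongs to $Y_{n-K}$ and
satisfies the hypothesis of Lemma \ref{lem one}, so $z$ arises exactly once. Uniformly in
such $z$,
\[
\frac{\Delta(y)}{\Delta(z)}=\prod_{j=2}^\theta\Bigl(1-\frac K{z_1-z_j}\Bigr)
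\to(1-|x|/z^\star)^q.
\]
This proves \eqref{goal} in all cases.
\end{proof}

\appendix

\section{Law of the total spin}

\begin{lemma}
\label{lem spin}
Let $\theta=2$ and $\eps\to0$, and let $L$ and $R$ be as in Theorem \ref{thm PD}. In case
(i), assume only that $\eps\gg n^{-1/2}$. Under the probability measure proportional to
$e^{\Phi(z)}$, the variable $|z|/L$ converges in law to a positive limit, and each of its
exponential moments is bounded in $n$. Consequently \eqref{Z size} holds, $D/L$ converges in
law to $R$, and $\sup_n\bbE\,e^{hD/L}<\infty$ for every $h$. In case (i), \eqref{Z gauss}
holds.
\end{lemma}

\begin{proof}
We have $G''(u)=t-\sum_{j\geq1}(u+j)^{-2}$. The function $\Phi$ is even, and
$\Phi''(0)=-\eps/n+O(n^{-2})$. Moreover $\Phi''''(z)\leq-c/n^3$ for $|z|\leq n+1$, and
$\Phi''''(z)\sim-2/n^3$ for $z=o(n)$. Hence
\[
\Phi(z)-\Phi(0)=-\frac{\eps z^2}{2n}-(1+o(1))\frac{z^4}{12n^3}+o(1)\qquad(z=o(n)),
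\]
and $\Phi(z)-\Phi(0)\leq-\frac{\eps z^2}{2n}-\frac{cz^4}{n^3}+C$ for all $z$. In cases (i)
and (ii) the assertions follow by dominated convergence of Riemann sums.

In case (iii), the same derivatives give
\[
\frac{\dd}{\dd x}\Phi(xL)=3n\eps^2\bigl(x-x^3+o(1)\bigr),
\]
locally uniformly in $x$. Since $\Phi'$ is concave on $[0,n+1]$ and vanishes at 0, this
derivative is at most $-n\eps^2$ for all $x\geq2$. As $n\eps^2\to\infty$, the variable
$|z|/L$ concentrates at 1, with bounded exponential moments.

In all cases, the law of $D$ is obtained by weighting that of $|z|$ with $z^2$.
\end{proof}

\section{From correlation functions to limit laws}

\begin{lemma}
\label{lem conv}
Let $L\to\infty$. Suppose that $\sup_n\bbE\prod_i\cosh(h\ell_i/L)<\infty$ for every $h>0$.
Suppose also that $L^r\rho(k)\to\rho_r(x)$ for every $r$, whenever $k/L\to x\in(0,\infty)^r$.
Then $\ell/L$ converges in distribution. The nonzero terms of the limit form the unique point
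process on $(0,\infty)$ with correlation functions $\rho_r$.
\end{lemma}

The first hypothesis always holds for $L=n$, since the product is then at most $e^h$.

\begin{proof}
Let $N_\delta$ be the number of indices with $\ell_i\geq\delta L$. By the first hypothesis,
$\ell_1/L$ is tight and every exponential moment of $N_\delta$ is bounded in $n$. So $\ell/L$
is tight in the product topology. In any subsequential limit, the number of terms above
$\delta$ has all exponential moments.

Let $f$ be continuous with compact support in $(0,\infty)^r$. The sum of $f$ over $r$-tuples
of distinct rescaled cycles converges in law along the subsequence. It is uniformly
integrable, being bounded by $CN_\delta^r$ for some $\delta>0$. The second hypothesis implies
that $\rho_r$ is continuous and that the convergence is locally uniform. Hence the expectation
of the sum tends to $\int f\rho_r$, and every subsequential limit has correlation functions
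$\rho_r$.

These functions determine the moments of all linear statistics with compact support. Such
statistics have exponential moments, so the moments determine their laws, and hence the point
process.
\end{proof}

\end{document}
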